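# The logarithmic gap: a characterization of convergence laws for random expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add random relations to a sequence of finite structures $B_n$. When does the probability of every first-order sentence converge? We answer this for all computable sequences. Convergence holds if and only if the theories of the $B_n$ converge and no formula defines sets whose sizes are unbounded but $O(\log|B_n|)$. One random graph detects every failure, and the characterization extends to random base structures. For arbitrary sequences, we also determine exactly when quantifiers and averages can be asymptotically eliminated over Bayesian networks whose probabilities are bounded away from 0 and 1.

## 1. Introduction

Fix a finite signature, possibly with function symbols, and a sequence $\mathbf B=(B_n)$ of finite structures with $2\le N=N_n=|B_n|\to\infty$. First-order formulas in this signature are *base formulas*. Logarithms are to base 2, and "w.h.p." means with probability tending to 1.

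A *random expansion* adds finitely many new relations of positive arity. Each tuple is put in the relation $R$ independently, with a constant probability $p_R\in(0,1)$. The expansion is *uniform* if every $p_R$ is $1/2$. It has the *convergence law* if the probability of every first-order sentence converges.

### Previous results

For pure sets there is the zero-one law of Glebskii et al. and Fagin [GKLT, Fa]. Lynch [L1] began the study of nontrivial bases. He gave a sufficient condition for convergence, which covers successor and modular addition. Compton, Henson and Shelah [CHS] showed that convergence fails for a linear order with a random binary relation.

Shelah [Sh] developed general sufficient conditions, also for random bases. He observed that a large supply of definable sets of size about $\sqrt{\log N}$ is an obstruction. He also remarked on a dichotomy between analysable and complicated limit theories, without conjecturing a dividing line.

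Dawar, Grädel and Hoelzel [DGH], continuing [ADGP], asked for which finite structures $A$ the random expansions of the powers $A^n$ have the convergence law. They showed, among other things, that it holds for $\mathbb Z_p$ and fails for $(\{0,1\},\le)$.

Koponen [K1] proved convergence and elimination theorems for bases of bounded degree, allowing Bayesian networks and aggregation functions. Her hypothesis is that neighbourhood types occur either boundedly often or superlogarithmically often. Koponen and Tousinejad [KT] treated trees of bounded height, and [K2] returns to the question of which sequences are suitable bases. For logics with averages but no base structure, see [KW, ABL, BZ].

These results are sufficient conditions or particular counterexamples. To my knowledge, no necessary and sufficient condition was known.

### The characterization

Call $\mathbf B$ *elementarily convergent* if every base sentence has an eventually constant truth value in $B_n$. Call it *computable* if an algorithm outputs $B_n$ on input $n$.

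**Definition.** $\mathbf B$ has the *gap* if, for every base formula $\varphi(y,\bar x)$ with $y$ a single variable and every $C$, the following set of integers is finite:
$$\{\,|\varphi(B_n,\bar a)| : n\ge1,\ \bar a\in B_n^{|\bar x|},\ |\varphi(B_n,\bar a)|\le C\log N_n\,\}.$$

**Theorem 1.** *For a computable sequence $\mathbf B$, the following are equivalent.*

1. *$(B_n,G)$ has the convergence law, where $G$ is a uniformly random graph on $B_n$.*
2. *Some uniform expansion with a relation of arity at least 2 has the convergence law.*
3. *Every random expansion has the convergence law.*
4. *$\mathbf B$ is elementarily convergent and has the gap.*

*If the gap fails, some sentence about $(B_n,G)$ has probability with $\liminf=0$ and $\limsup=1$. The implication (4)$\Rightarrow$(3) does not need computability.*

Computability cannot be dropped from the converse. By diagonalization, every sequence has a subsequence along which the probabilities of all sentences about $(B_n,G)$ converge. The arity bound is also sharp, since linear orders with random unary predicates have the convergence law [L3].

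### Networks and averages

*Terms* take values in $[0,1]$. They are built from first-order formulas, read as 0/1-valued, using:

- continuous functions $[0,1]^k\to[0,1]$;
- maxima $\max_y h$;
- conditional averages $\operatorname{av}(h\mid\bar y:\chi)$, the mean of $h$ over the tuples $\bar y$ satisfying a first-order formula $\chi$, or 0 if there are none.

A *network* is a list $(R_1,\theta_1),\dots,(R_m,\theta_m)$ with $m\ge0$. Here $\theta_i$ is a term in the base symbols and $R_1,\dots,R_{i-1}$, with values in $[\delta,1-\delta]$ for a constant $\delta>0$. Given the earlier relations, each tuple $\bar a$ is put in $R_i$ independently with probability $\theta_i(\bar a)$.

A *local formula* is a Boolean combination of formulas
$$\exists\bar z\,\bigl(\psi(\bar x,\bar z)\wedge d(\bar z)\bigr).$$
Here $d$ is quantifier-free and uses only the new relations, and $\psi$ is a base formula with boundedly many solutions $\bar z$, uniformly in $n$ and $\bar x$. So a local formula inspects boundedly many random bits, at places determined by the base.

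A *local term* is a $[0,1]$-valued function of the truth values of finitely many local formulas. If these are base formulas, we call it a *base step function*. A term $h$ is *approximable* if for every $\varepsilon>0$ there is a local term $h'$ with $\max_{\bar a}|h(\bar a)-h'(\bar a)|\le\varepsilon$ w.h.p.

Finally, $\mathbf B$ has *definable proportions* if, for all base formulas $\varphi,\chi$ and all $\varepsilon>0$, some base step function is uniformly within $\varepsilon$ of $\operatorname{av}(\varphi\mid\bar y:\chi)$ for all large $n$.

**Theorem 2.** *Let $\mathbf B$ be any sequence, computable or not.*

*(a) If $\mathbf B$ has the gap, then in every network each first-order formula is w.h.p. equivalent, on all tuples, to a local formula. Otherwise, some first-order formula is not approximable in the uniform expansion by one binary relation.*

*(b) All terms are approximable in all networks if and only if $\mathbf B$ has the gap and definable proportions.*

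*(c) If the conditions in (b) hold and $\mathbf B$ is elementarily convergent, then every closed term converges in distribution in every network.*

Quantifiers and averages may be nested freely, in both the query and the network. Some lower bound on the probabilities is needed even over pure sets [SS]. The results of [K1, KT] allow vanishing probabilities and other aggregation functions for restricted formulas; those cases are not treated here.

### Random bases

Now let $B_n$ itself be a random structure on $\{1,\dots,N_n\}$, and add the new relations independently. Call the sequence computable if $N_n$ is computable and the probability of each structure is a computable real, uniformly. It has the *gap in probability* if, for all $\varphi$ and $C$, the largest size of a set $\varphi(B_n,\bar a)$ of size at most $C\log N$ is a tight sequence of random variables. (This size is 0 if there is no such set.)

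**Theorem 3.** *For a computable random base, conditions (1)–(3) of Theorem 1 are each equivalent to the following: the base has the convergence law and the gap in probability.*

### Origins of the methods

The gap is a quantitative form of elimination of $\exists^\infty$, and the elimination in Theorem 2(a) parallels the theory of generic expansions [Wi, CP]. Lemma 5 is a definable, weighted relative of the Erdős–Rado sunflower argument. Reading an oscillating property off the largest definable piece of arithmetic goes back to [KS, CHS, SS]. For computability arguments in nonconvergence, see also [Ty].

The main difficulty in the converse is to compare the sizes of definable sets in an arbitrary base using only one random graph. Lemma 8 does this.

## 2. Preliminaries

The gap implies that for each base formula $\varphi(y,\bar x)$ there are $K$ and $g_n\to\infty$ such that
$$|\varphi(B_n,\bar a)|\le K\quad\text{or}\quad|\varphi(B_n,\bar a)|\ge g_n\log N\qquad\text{for all }n,\bar a.\tag{G}$$
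Indeed, let $K$ bound the finite set obtained for $C=1$. Every size above $K$ then exceeds $\log N$. If such sizes were at most $C\log N$ for infinitely many $n$, the set obtained for $C$ would be infinite.

Each local formula or term in variables $\bar x$ has a *support* $\operatorname{cl}(\bar a)$. It consists of the entries of $\bar a$ and of all solutions $\bar z$ of the formulas $\psi(\bar a,\bar z)$ involved. The support is base-definable and of bounded size. The value at $\bar a$ depends only on the base and on the new relations restricted to $\operatorname{cl}(\bar a)$.

A *diagram* $d(z_1,\dots,z_k)$ is a conjunction that decides every atom $R(z_{i_1},\dots,z_{i_r})$ in the new relations.

**Lemma 4.** *For each local formula $\chi(\bar x,\bar y)$ there are finitely many diagrams $d_j$ and base formulas $\psi_j(\bar x,\bar z)$, whose solutions $\bar z$ are injective $k_j$-tuples, such that in every expansion*
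$$|\{\bar b:\chi(\bar a,\bar b)\}|=\sum_j\frac1{k_j!}\,|\{\bar c:\psi_j(\bar a,\bar c)\wedge d_j(\bar c)\}|.\tag{1}$$
*If $\bar y$ is empty, each $\psi_j$ has boundedly many solutions.*

*Proof.* Let $j$ range over triples $(k,\pi,d)$. Here $k$ is at most the bound on the support, $\pi$ selects a $|\bar y|$-tuple $\bar z_\pi$ from $z_1,\dots,z_k$, and $d$ is a diagram. Let $\psi_j$ say:

> $\bar z$ lists $\operatorname{cl}(\bar x,\bar z_\pi)$ without repetition, and $\chi(\bar x,\bar z_\pi)$ would hold if $\bar z$ had diagram $d$.

This is a base formula. To see this, replace each displayed quantifier block in the local formula $\chi$ by a disjunction over entries of $\bar z$, and evaluate the new atoms using $d$. A solution $\bar b$ whose support has size $k$ is counted once for each of the $k!$ listings of that support. ∎

## 3. Decomposition into spread cells

Suppose that base formulas $\psi_I$, for $I\subseteq[k]$, partition $\psi(\bar x,z_1,\dots,z_k)$. For fixed $\bar a$, a *cell* is a nonempty set
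$$P=\{\bar c:\psi_I(\bar a,\bar c),\ \bar c|_I=u\},\qquad u\in B_n^I .$$
Its *kernel* is $(I,u)$. Cells are named by their kernels, so base formulas can quantify over them.

**Lemma 5.** *Assume the gap. Every base formula $\psi$ has such a partition, with a constant $L$ and a sequence $\eta_n=o(1/\log N)$, such that for all large $n$ and all $\bar a$:*

1. *there are at most $L$ cells;*
2. *each cell $P$, with kernel $(I,u)$, carries a probability measure $\mu_P$ such that $\mu_P\{\bar c:c_i=v\}\le\eta_n$ for all $i\notin I$ and $v\in B_n$.*

*If $\mathbf B$ also has definable proportions, the partition can be chosen so that every $\mu_P$ is uniform.*

*Proof.* Start with $\psi_{[k]}=\psi$, so that all cells are singletons, and regard $[k]$ as processed. Process the other index sets in order of nonincreasing size. Allowing $L$ and $\eta_n$ to change at each step, we maintain three properties:

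- $\psi_I$ is empty unless $I$ has been processed;
- condition 2 holds;
- for each processed $I$ and each $u\in B_n^I$, at most $L$ cells have a kernel extending $(I,u)$.

Once $\varnothing$ has been processed, the lemma follows.

Let $J$ be the next index set, and let $u\in B_n^J$. Let $\mathcal C_u$ be the set of cells whose kernels extend $(J,u)$. All these extensions are proper. For $i\notin J$ the set $J\cup\{i\}$ has been processed, so at most $L$ of these kernels have any given value at position $i$.

For $\mathcal C\subseteq\mathcal C_u$, let $V(\mathcal C)$ be the set of entries of its kernels at positions outside $J$. Then
$$|V(\mathcal C)|/k\le|\mathcal C|\le kL\,|V(\mathcal C)|.\tag{2}$$

We will merge all but boundedly many cells of $\mathcal C_u$ into one cell with kernel $(J,u)$. Its measure will be a mixture of the old measures, with all weights at most some $w_n=o(1/\log N)$.

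This suffices. For $i\notin J$, the event $c_i=v$ receives mass at most $Lw_n$ from the cells with $i$ in their kernel, and at most $\eta_n$ from the others. The counting property holds for $J$ by construction. It persists for each earlier $I$, because $I\not\subseteq J$.

*The general case.* Apply (G) to the definable sets $V(\mathcal C_u)$. If $|V(\mathcal C_u)|\le K$, then $|\mathcal C_u|\le kLK$, and we do nothing. Otherwise $|\mathcal C_u|\ge(g_n\log N)/k$, and we merge all these cells with equal weights.

*The uniform case.* Approximate $|P'|/|P\cup P'|$ within $1/12$ by a base step function, and write $P\preceq P'$ if the approximation is at least $5/12$. This relation is base-definable, and for large $n$
$$|P'|\ge|P|\ \Longrightarrow\ P\preceq P'\ \Longrightarrow\ |P'|\ge|P|/2 .$$
For $P\in\mathcal C_u$ put $\mathcal C_P=\{P'\in\mathcal C_u:P\preceq P'\}$, and apply (G) to the sets $V(\mathcal C_P)$. Keep $P$ if $|V(\mathcal C_P)|\le K$. Merge the other cells, with weights proportional to their sizes.

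If $P$ is a smallest kept cell, then $\mathcal C_P$ contains every kept cell. So at most $kLK$ cells are kept. If $P$ is merged, then by (2) at least $(g_n\log N)/k-kLK$ merged cells have size at least $|P|/2$. Hence the weight of $P$ is $o(1/\log N)$, uniformly.

In both cases the new partition is base-definable. ∎

Now fix a network and a diagram $d$ with $q$ literals. Suppose that the solutions of $\psi$ are injective, and decompose $\psi$ by Lemma 5. Write $d=d_I\wedge d^I$, where $d_I$ consists of the literals all of whose variables have indices in $I$. Call a cell $P$ with kernel $(I,u)$ *active* if $d_I(u)$ holds, and put
$$X_P=\mu_P\{\bar c:d^I(\bar c)\}.$$

**Lemma 6.** *Let $\varepsilon>0$. W.h.p., for all $\bar a$ and all cells $P$, we have $X_P\ge\delta^q/2$ and, if $m\ge1$,*
$$\bigl|X_P-\mathbb E[X_P\mid R_1,\dots,R_{m-1}]\bigr|\le\varepsilon .$$

*Proof.* Assume $q\ge1$, since otherwise $X_P=1$. For an atom $e$ with entries in $B_n$, let $w(e)$ be the $\mu_P$-probability that $e$ occurs in $d^I(\bar c)$. Each literal of $d^I$ involves a position outside $I$, so $w(e)\le q\eta_n$. Also $\sum_e w(e)\le q$. Therefore $\sum_e w(e)^2\le q^2\eta_n$.

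Suppose that independent random variables are attached to the atoms, and that $f_{\bar c}\in[0,1]$ depends only on those attached to $d^I(\bar c)$. Changing the variable at $e$ changes $\int f_{\bar c}\,d\mu_P$ by at most $w(e)$. By the bounded differences inequality [Mc], this integral differs from its mean by more than $\varepsilon$ with probability at most
$$2\exp\bigl(-2\varepsilon^2/(q^2\eta_n)\bigr)=N^{-\omega(1)}.$$
There are at most $LN^{|\bar x|}$ pairs $(\bar a,P)$, so a union bound applies.

For the second assertion, condition on $R_1,\dots,R_{m-1}$ and apply this to the bits of $R_m$.

For the first, generate the network from independent uniform variables $U_e\in[0,1]$, making $e$ true exactly when $U_e$ is below its conditional probability. Let $f_{\bar c}$ indicate that $U_e<\delta$ for each positive literal of $d^I(\bar c)$ and $U_e>1-\delta$ for each negative one. This event implies $d^I(\bar c)$. Since $\bar c$ is injective, the atoms are distinct, so the event has probability at least $\delta^q$. Apply the bound with $\delta^q/2$ in place of $\varepsilon$. ∎

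## 4. Consequences of the gap

Assume throughout this section that $\mathbf B$ has the gap.

### 4.1. Elimination of quantifiers

Atomic formulas are equivalent to local formulas, and local formulas are closed under Boolean operations. It remains to treat $\exists y\,\chi(\bar x,y)$ with $\chi$ local.

Apply Lemma 4 to $\chi$, and Lemma 5 to each $\psi_j$. An inactive cell contains no tuple satisfying $d_j$. By Lemma 6, w.h.p. every active cell contains one. So w.h.p., for all $\bar a$, the formula $\exists y\,\chi(\bar a,y)$ holds exactly when some cell is active. This condition is local, because the kernels are base-definable and boundedly many. This proves the first half of Theorem 2(a).

### 4.2. Elimination of averages

Assume also that $\mathbf B$ has definable proportions. We show that all terms are approximable, by induction on $m$ and, for fixed $m$, on the term.

First-order formulas are covered by §4.1. Connectives preserve approximability by uniform continuity. Maxima and averages do not increase uniform errors, so we may assume that they are applied to local terms. A maximum of a local term takes finitely many values, each on a first-order definable set, so §4.1 applies to it.

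For an average, we may also assume by §4.1 that the condition $\chi$ is local. Splitting according to the values of the local term, it suffices to approximate
$$\rho(\bar a)=\frac{|\{\bar b:\chi'(\bar a,\bar b)\}|}{|\{\bar b:\chi(\bar a,\bar b)\}|},$$
where $\chi'$ is local and implies $\chi$, and $0/0=0$.

Apply Lemma 4 separately to $\chi'$ and to $\chi\wedge\neg\chi'$. Decompose all the resulting $\psi_j$ into cells with uniform measures. If no cell is active, then $\rho=0$. Otherwise, let $k_P$ be the length of the tuples in $P$. Pad all tuples to a common length $k$ by repeating their last entry, and let $U$ be the union of the padded active cells. For active $P$ put $s_P=|P|/(k_P!\,|U|)$. By (1),
$$\rho=\frac{\sum_{P\text{ active, from }\chi'}s_PX_P}{\sum_{P\text{ active}}s_PX_P}.\tag{3}$$
Since $\sum s_P\ge1/k!$, Lemma 6 bounds the denominator below by a positive constant w.h.p. Thus $\rho$ is a uniformly continuous function of boundedly many quantities $s_P$ and $X_P$.

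A *configuration* $\kappa$ specifies how many cells there are for each pair $(j,I)$, and which of them, in a listing, are active. There are finitely many configurations. Let $\lambda_\kappa(\bar x,\bar u)$ be the first-order formula saying that $\bar u$ lists the kernels of all cells in accordance with $\kappa$.

Fix $\kappa$, and regard the quantities in (3) as functions of $(\bar x,\bar u)$.

- Each $s_P$ is approximable, by definable proportions.
- If $m=0$, then $X_P=1$.
- If $m\ge1$, let $\widehat{d^I}$ be the product of the literals of $d^I$, with $R_m$ replaced by $\theta_m$ and $\neg R_m$ by $1-\theta_m$. The conditional expectation in Lemma 6 is the average of $\widehat{d^I}$ over $P$. This term does not involve $R_m$, so it is approximable by the induction on $m$. By Lemma 6, its approximations also serve for $X_P$.

Hence there is a local term $h_\kappa(\bar x,\bar u)$ that is w.h.p. within $\varepsilon$ of $\rho(\bar x)$ whenever $\lambda_\kappa(\bar x,\bar u)$ holds. Then $\max_\kappa\max_{\bar u}\lambda_\kappa h_\kappa$ approximates $\rho$. By §4.1, it is w.h.p. equal to a local term. This proves sufficiency in Theorem 2(b).

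### 4.3. Convergence

In a random expansion with constant probabilities, (1) shows that a local sentence $\chi$ satisfies
$$\Pr(\chi)=\sum_j\pi_j\,|\psi_j(B_n)|,\tag{4}$$
with constants $\pi_j$. The counts are bounded, so the right side is a base step function without variables. Under elementary convergence it is eventually constant. Together with §4.1, this proves (4)$\Rightarrow$(3) in Theorem 1.

For Theorem 2(c), we show by induction on $m$ that $\mathbb Eh$ converges for each closed term $h$. By §4.2, it suffices to consider a local sentence $\chi$. For $m=0$, use elementary convergence. For $m\ge1$, formula (1) gives
$$\Pr(\chi\mid R_1,\dots,R_{m-1})=\sum_j\frac{|\psi_j(B_n)|}{k_j!}\operatorname{av}\bigl(\widehat{d_j}\mid\bar z:\psi_j\bigr).$$
The coefficients are eventually constant, and the averages are closed terms without $R_m$. This completes the induction. Applying it to the powers of $h$ shows that all moments converge. Since $h$ is bounded, it converges in distribution.

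### 4.4. Random bases

Here we drop the standing assumption, and suppose instead that a random base has the convergence law and the gap in probability.

Fix $\varepsilon>0$, and enumerate the pairs $(\varphi,C)$ with $C$ a positive integer. For the $j$th pair, choose a bound on the associated random variable that fails with probability at most $\varepsilon2^{-j}$ for every $n$. Let $\mathcal K_n$ be the set of structures on $\{1,\dots,N_n\}$ that obey all these bounds. Then $\Pr(B_n\in\mathcal K_n)\ge1-\varepsilon$.

Listing $\mathcal K_1,\mathcal K_2,\dots$ in turn gives a deterministic sequence with the gap. By §4.1 and (4), the conditional probability of a given sentence differs from a fixed base step function by $o(1)$, uniformly on $\mathcal K_n$. The expectation of that step function converges. So the upper and lower limits of the sentence's probability differ by at most $2\varepsilon$. Since $\varepsilon$ is arbitrary, this proves sufficiency in Theorem 3.

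## 5. When the gap fails

Let $G$ be a uniformly random graph on the base, and let $\Gamma(v)$ be the neighbourhood of $v$. A uniform binary relation $R$ defines such a graph: join $x$ and $y$ when exactly one of $R(x,y)$ and $R(y,x)$ holds. Higher arities reduce to this case by repeating a variable. This gives (3)$\Rightarrow$(2)$\Rightarrow$(1) in Theorems 1 and 3.

### 5.1. Defining all subsets of a small set

For a positive integer $C$, put $r=2C+1$. Let $\sigma_C(v_1,\dots,v_r)$ be the set of vertices $y$ that are adjacent to $v_i$ for an odd number of indices $i$. Say that $\sigma_C$ *shatters* $S$ if every subset of $S$ is a trace $\sigma_C(\bar v)\cap S$.

**Lemma 7.** *W.h.p., $\sigma_C$ shatters every set of at most $C\log N$ vertices.*

*Proof.* Fix $X\subseteq S$ with $|S|\le C\log N$. Fix disjoint blocks $V_1,\dots,V_r$ outside $S$, each of size $\lceil\sqrt N\rceil$. The traces $\sigma_C(\bar v)\cap S$, for $\bar v\in\prod V_i$, are uniform and pairwise independent. Let $Z_X$ count the tuples with trace $X$. Then
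$$\mathbb EZ_X\ge N^{r/2}\,2^{-|S|}\ge\sqrt N,\qquad\operatorname{Var}Z_X\le\mathbb EZ_X.\tag{5}$$
So $\Pr(Z_X=0)\le1/2$ for large $N$. There are $\Omega(\sqrt N)$ disjoint systems of blocks, and they give independent trials. Thus $X$ fails to be a trace with probability $2^{-\Omega(\sqrt N)}$. There are only $N^{O(\log N)}$ pairs $(S,X)$. ∎

### 5.2. Completion of the proof of Theorem 2

Suppose that the gap fails. Along a subsequence there are sets $S=\varphi(B_n,\bar a)$ with $|S|\to\infty$ and $|S|\le C\log N$. Let $R$ be a uniform binary relation, with associated graph $G$. Let $\xi(\bar x,\bar v)$ say that $\sigma_C(\bar v)$ is disjoint from $\varphi(B_n,\bar x)$. Suppose that a local term $h$ is w.h.p. uniformly within $1/3$ of $\xi$.

Fix blocks as in Lemma 7. Let $Q_X$ be the uniform distribution on the pairs $(R,\bar v)$ such that $\bar v\in\prod V_i$ has trace $X$ on $S$. The $R$-marginal of $Q_X$ has density $Z_X/\mathbb EZ_X$. By (5), it is within $N^{-1/4}$ of uniform in total variation.

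Draw $(R,\bar v)$ from $Q_\varnothing$, and independently draw $y$ uniformly from $S$. Obtain $R'$ from $R$ by flipping the bit $R(y,v_1)$. Given $y$, the pair $(R',\bar v)$ has distribution $Q_{\{y\}}$. Hence w.h.p. the approximation is valid in both $R$ and $R'$.

With probability $1-O(1/|S|)$, the vertex $y$ lies outside the support of $h$ at $(\bar a,\bar v)$. Then $h(\bar a,\bar v)$ has the same value in $R$ and $R'$. But $\xi(\bar a,\bar v)$ is true in $R$ and false in $R'$, a contradiction.

This proves (a), and the necessity of the gap in (b). Definable proportions are necessary by the case $m=0$. ∎

### 5.3. Comparing definable sets

Fix a base formula $\varphi(y,\bar x)$. In a base structure $B$ of size $N$, a *$C$-set* is a set $\varphi(B,\bar a)$ of size at most $C\log N$. A *$C$-piece* is a subset of a $C$-set. Let $\nu(C,\ell)$ be the maximum number of pairwise disjoint $C$-pieces of size $\ell$. These notions do not depend on $G$.

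For a definable set $S$, being shattered by $\sigma_C$ is first-order expressible: it says that the traces on $S$ are closed under adding or deleting one element. Thus one formula defines, with parameters, the family
$$\mathcal F_C=\{\text{subsets of those sets }\varphi(B,\bar a)\text{ that }\sigma_C\text{ shatters}\}.$$
A shattered set $S$ satisfies $2^{|S|}\le N^{2C+1}$. With Lemma 7, this gives w.h.p.
$$\{C\text{-pieces}\}\subseteq\mathcal F_C\subseteq\{(2C+1)\text{-pieces}\}.\tag{6}$$

Given definable families $\mathcal F,\mathcal W$ and an integer $\ell$, call $(B,G)$ *$t$-good* if the following hold.

**(i)** Every graph with at most $t$ vertices is isomorphic to $G[F]$ for some $F\in\mathcal F$.

**(ii)** Let $Q$ be a set of at most $2t$ vertices contained in the union of two members of $\mathcal F$. Then there is $Z\subseteq Q$ with $|Z|\le2\ell$ such that, for all $A_1,\dots,A_j\subseteq Q\setminus Z$ with $j\le t$, some $\{w_1,\dots,w_j\}\in\mathcal W$ satisfies $\Gamma(w_i)\cap(Q\setminus Z)=A_i$ for every $i$.

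**Lemma 8.** *Let $C$ be a positive integer.*

*(A) Take $\mathcal F=\mathcal W=\mathcal F_C$ and $\ell=1$. For every $t$ there is $D$ such that, if $\nu(C,t)\ge D\log N$, then $(B,G)$ is $t$-good with probability at least $1-1/t$.*

*(B) Given positive integers $\ell,D$, there are formulas defining families $\mathcal F,\mathcal W$ with the following property. For every $t$ there is $s$ such that, if $\nu(4C+3,\ell)\le D\log N$ and $B$ has a $C$-set of size at least $s$, then $(B,G)$ is $t$-good with probability at least $1-1/t$.*

*Proof.* Taking $D$ large in (A), or $s$ large in (B), forces $N$ to be large. So we may use Lemma 7 for any fixed finite list of constants, with negligible error.

(A) Fix $\nu\ge D\log N$ disjoint $C$-pieces of size $t$, and order each of them. By (6), all their subsets lie in $\mathcal F_C$. A given graph with at most $t$ vertices appears on an initial segment of each piece independently, with probability at least $2^{-t^2}$. This gives (i).

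For (ii), take $Z=\varnothing$ and fix $Q,A_1,\dots,A_j$. At least $\nu-2t$ of the pieces avoid $Q$. In each of these, the first $j$ elements have the required neighbourhoods with probability at least $2^{-2t^2}$, independently. The total failure probability is at most
$$O_t(N^{2t})\,\bigl(1-2^{-2t^2}\bigr)^{\nu-2t},$$
which is as small as we wish when $D$ is large.

(B) Put $C_1=2C+1$ and $C'=\ell^2D$. Take $\mathcal F=\mathcal F_C$. Property (i) follows as in (A), using $\lfloor s/t\rfloor$ disjoint subsets of the large $C$-set.

Let $\mathcal H$ be the definable hypergraph whose edges are the $\ell$-element members of $\mathcal F_{C_1}$. For a vertex set $V$ put
$$\operatorname{Crit}(V)=\{y:\ e\cap V=\{y\}\text{ for some }e\in\mathcal H\}.$$
Let $\mathcal W$ consist of the sets $\operatorname{Crit}(\sigma_{C'}(\bar v))\cap\sigma_{C'}(\bar v')$.

*Claim. There is a set $T$ that meets every edge of $\mathcal H$ and has all its subsets in $\mathcal W$.*

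By (6), the edges of $\mathcal H$ are $(4C+3)$-pieces. The union of a maximal disjoint family of edges therefore meets every edge and has size at most $\ell D\log N$. Let $T$ be a minimal subset of this union that meets every edge. By minimality, each $y\in T$ has an edge $e_y$ with $e_y\cap T=\{y\}$.

The set $S=\bigcup_{y\in T}e_y$ has size at most $C'\log N$. So some $V=\sigma_{C'}(\bar v)$ satisfies $V\cap S=T$. The edges $e_y$ show that $T\subseteq\operatorname{Crit}(V)$. Conversely, if $e\cap V=\{y\}$, then $y\in T$, because $e$ meets $T$ and $T\subseteq V$. Hence $T=\operatorname{Crit}(V)$. Since $\sigma_{C'}$ shatters $T$, the claim follows.

The set $T$ depends on $G$, so we locate useful vertices in it through a family that does not. Fix a maximal disjoint family $Y_1,\dots,Y_u$ of $\ell$-element $C_1$-pieces, and let $U$ be its union. Every $C_1$-piece has fewer than $\ell$ elements outside $U$. In particular $u\ge(s-\ell)/\ell$.

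Consider the following property:

> For all $A\subseteq Q'\subseteq U$ with $|Q'|\le2t$, there is an $i$ such that *every* $w\in Y_i$ satisfies $\Gamma(w)\cap Q'=A$.

At least $u-2t$ of the $Y_i$ avoid $Q'$, and they give independent trials. So the property fails with probability at most
$$2^{2t}(\ell u+1)^{2t}\bigl(1-2^{-2t\ell}\bigr)^{u-2t},$$
which tends to 0 as $s\to\infty$. Assume that it holds.

Let $Q$ be as in (ii), and put $Z=Q\setminus U$. Members of $\mathcal F$ are $C_1$-pieces, so $|Z|\le2\ell$. By (6), each $Y_i$ is an edge of $\mathcal H$ and hence meets $T$. Thus every subset of $Q\setminus Z$ is the neighbourhood in $Q\setminus Z$ of a vertex of $T$. The claim now gives (ii). ∎

The next statement covers both kinds of base. For a deterministic base, the gap in probability is just the gap.

**Proposition 9.** *If the gap in probability fails, there are definable families $\mathcal F,\mathcal W$, an integer $\ell$ and a rational $c>0$ such that for every $t$ there is $n$ with*
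$$\Pr\bigl((B_n,G)\text{ is }t\text{-good}\bigr)\ge c\,(1-1/t).$$
*For a deterministic base one can take $c=1$.*

*Proof.* Choose $\varphi$, $C$ and a rational $c>0$ such that, for every $s$, some $B_n$ has a $C$-set of size at least $s$ with probability at least $2c$.

If for all $\ell,D$ there is $n$ with $\Pr(\nu(4C+3,\ell)\ge D\log N)\ge c$, apply Lemma 8(A) with $4C+3$ in place of $C$. Otherwise, for some $\ell,D$ this probability is below $c$ for all $n$. Then for each $s$ there is $n$ for which both hypotheses of Lemma 8(B) hold with probability at least $c$.

For a deterministic base, an event about the base that has positive probability has probability 1. ∎

Fix these data and put $p=4\ell+1$. For definable sets $X,X'$, let $X\prec X'$ be the following first-order condition.

> There are $W\in\mathcal W$ and a set $Z$ with $|Z|\le2\ell$ such that, for $Y=X\setminus(X'\cup Z)$ and $Y'=X'\setminus(X\cup Z)$, the relation "$y$ and $y'$ have a common neighbour in $W$" on $Y\times Y'$ is the graph of an injection $Y\to Y'$ that omits more than $2\ell$ elements of $Y'$.

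**Lemma 10.** *If $X\prec X'$, then $|X|<|X'|$. Conversely, suppose that $(B,G)$ is $t$-good, that $X$ and $X'$ are subsets of members of $\mathcal F$, and that $|X|+p\le|X'|\le t$. Then $X\prec X'$.*

*Proof.* The first part follows from $|X\setminus X'|\le|Y|+2\ell<|Y'|\le|X'\setminus X|$.

For the second, take $Z$ from (ii) with $Q=X\cup X'$. Then $|Y'|\ge|Y|+2\ell+1$. Choose an injection $\iota:Y\to Y'$, and apply (ii) to the sets $\{y,\iota(y)\}$. ∎

### 5.4. The nonconvergent sentence

Assume now that the base is computable and that the gap in probability fails. For $t\ge3$, a search finds an index $n(t)$ at which $t$-goodness has probability greater than $c(1-2/t)$. By Proposition 9 the search terminates, so $t\mapsto n(t)$ is computable. Fix an integer $M>1/c$, with $M=2$ for a deterministic base.

Consider the signature with $<$, ternary relations for addition and multiplication, and unary predicates $\mathsf P,\mathsf X,\mathsf Q_0,\dots,\mathsf Q_{M-1}$. We use the standard coding of structures by graphs [Ho, §5.5]. It gives a fixed first-order interpretation $\mathsf I$, whose universe is a definable set of vertices, such that every finite structure in this signature is isomorphic to $\mathsf I(H)$ for some finite graph $H$. Choose a computable $e(a)\ge a+1$ such that every structure with $a+1$ elements is coded by a graph with at most $e(a)$ vertices.

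For $a\ge2$ define the computable function
$$f(a)=N_{n(e(a))}+a+p.$$
By the Davis–Putnam–Robinson–Matiyasevich theorem, the graph of $f$ has an existential definition in $\mathbb N$ using the addition and multiplication relations. Let $\gamma(a,s)$ say that the value $f(a)$, and witnesses for this definition, can be found in $[0,s]$. This is a bounded formula. For each $a\ge2$ it holds for some $s$, and it implies $s\ge f(a)$.

Put $t_0=2$, and let $t_{i+1}$ be the least $s>t_i$ with $\gamma(t_i,s)$. Let $\mathcal M_i$ be arithmetic on $\{0,\dots,t_i\}$, with
$$\mathsf P=\{t_0,\dots,t_i\},\qquad \mathsf Q_r=\{t_j: j\le i,\ j\equiv r \bmod M\},\qquad \mathsf X=\bigcup_{1\le j\le i}(t_j-p,\,t_j].$$
Thus $|\mathsf X|=pi\le t_i$.

One sentence $\alpha$ has exactly the $\mathcal M_i$ as its finite models, up to isomorphism. It says that:

- $<$ is a linear order, and addition and multiplication obey their recursive definitions;
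- $\mathsf P$ begins at 2 and ends at the maximum;
- for consecutive $a<s$ in $\mathsf P$, the element $s$ is the least one above $a$ with $\gamma(a,s)$;
- the $\mathsf Q_r$ and $\mathsf X$ are determined from $\mathsf P$ as above.

Call $F\in\mathcal F$ a *counter* if $\mathsf I(G[F])\models\alpha$. Its *level* is the $i$ with $\mathsf I(G[F])\cong\mathcal M_i$, and $\mathsf X(F)\subseteq F$ is the interpretation of $\mathsf X$. Call a counter $F$ *maximal* if no counter $F'$ satisfies $\mathsf X(F)\prec\mathsf X(F')$. For $0\le r<M$, consider the first-order sentence
$$\Theta_r:\quad\text{there is a maximal counter, and every maximal counter has level}\equiv r \bmod M .$$
These $M$ sentences are mutually exclusive.

Put $n_i=n(e(t_i))$, and suppose that $(B_{n_i},G)$ is $e(t_i)$-good. By (i), there is a counter of level $i$. There is none of higher level, because $t_{i+1}\ge f(t_i)>N_{n_i}$. By Lemma 10, the maximal counters are exactly those of level $i$. Therefore
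$$\Pr\bigl((B_{n_i},G)\models\Theta_{i\bmod M}\bigr)\ge c\,\bigl(1-2/e(t_i)\bigr).$$

Also $N_{n_i}>t_i$, so $n_i\to\infty$. Each $\Theta_r$ thus has probability with upper limit at least $c$. Since $Mc>1$, these probabilities cannot all converge. For a deterministic base we have $c=1$ and $M=2$, so $\Pr(\Theta_0)$ has upper limit 1 and lower limit 0.

Hence condition (1) implies the gap, or the gap in probability for a random base. It trivially implies convergence for base sentences. This completes the proofs of Theorems 1 and 3. ∎

## 6. Applications

**Zero-one laws.** Suppose that condition (4) of Theorem 1 holds. Then *every random expansion has the zero-one law if and only if no parameter-free base formula defines a nonempty set of bounded size in all large $B_n$.* If there is no such formula, the support of each local sentence is eventually empty, so its truth depends only on the base. If $\varphi$ eventually defines a set of size $s\ge1$, then $\exists y\,(\varphi(y)\wedge R(y))$ has limit probability $1-2^{-s}$ for a uniform unary $R$.

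**A criterion for Theorem 2(b).** Say that $\mathbf B$ has *power-law counting* if, for each base formula $\varphi(y,\bar x)$, the parameters split into finitely many base-definable classes of the following kind. On each class, either $|\varphi(B_n,\bar a)|$ is 0, or it is uniformly $(c+o(1))N^\beta$ with $c>0$ and $\beta\ge0$.

This implies the gap. Summing over fibres gives the same asymptotics for sets of tuples, and hence definable proportions.

**Finite fields.** These have power-law counting, by Chatzidakis, van den Dries and Macintyre [CDM]. Combining this with Ax's description of their theories [Ax] gives the following. *A sequence of finite fields has the convergence law, for all random expansions and for all networks and terms, if and only if for each $f\in\mathbb Z[X]$ the truth of "$f$ has a root" is eventually constant.*

**Bounded degree.** *A computable sequence of relational structures of bounded degree satisfies the conditions of Theorem 1 if and only if, for each isomorphism type of rooted ball of fixed radius, the number of its occurrences is eventually constant or $\omega(\log N)$.*

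Each count is the size of a parameter-free definable set, which gives necessity. Conversely, Hanf's theorem gives elementary convergence. By Gaifman's theorem, each set $\varphi(B_n,\bar a)$ differs in $O(1)$ elements from a union of ball types of a fixed radius, which gives the gap. (See [EF] for both theorems.) So the logarithmic threshold assumed in [K1] is the exact one, when measured against $|B_n|$.

The same argument gives power-law counting whenever each unbounded ball count is asymptotic to some $cN^\beta$.

**Abelian groups.** *A sequence of finite abelian groups has the gap if and only if the gap condition holds for the parameter-free positive primitive formulas $\varphi(y)$.*

By Baur–Monk elimination [Ho, Appendix A.1], each set $\varphi(B_n,\bar a)$ is a union of boundedly many sets
$$D=(b+H)\setminus\bigcup_{i\le k}(b_i+H_i).$$
Here $k$ is bounded, and $H$ and the $H_i$ are defined by positive primitive formulas from a finite list. It suffices to show that a nonempty $D$ has size $\Omega_k(|H|)$. This is trivial for $k=0$.

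For $k\ge1$, start with $H'=H$. Whenever some $H_i\not\supseteq H'$ has $|H'\cap H_i|>|H'|/(2k)$, replace $H'$ by $H'\cap H_i$. This happens at most $k$ times, so at the end $|H'|\ge|H|/(2k)^k$. For $x\in D$, each removed coset meets $x+H'$ in at most $|H'|/(2k)$ elements. Hence $|D|\ge|H'|/2$.

**Direct powers.** For a finite structure $A$ with $|A|\ge2$, the sequence $(A^n)$ is computable. It is elementarily convergent by the Feferman–Vaught theorem. So Theorem 1 gives an exact criterion for the question of [DGH]: *$A$ admits a limit law if and only if $(A^n)$ has the gap.*

For example, *a nontrivial finite group admits a limit law if and only if it is abelian.* In the abelian case, a positive primitive subgroup of $A^n$ has size $b^n$ for an integer $b\ge1$, so the previous criterion applies. Otherwise, take $g$ with conjugacy class of size $b\ge2$. The conjugacy classes of the elements $(g,\dots,g,1,\dots,1)$ have sizes $b,b^2,\dots,b^n$, so the gap fails.

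**Further failures.** The gap fails in each of the following sequences:

- linear orders, by their initial segments, which recovers the nonconvergence theorem of [CHS];
- hypercube graphs, whose neighbourhoods have size $\log N$;
- symmetric groups $S_n$, where $2(n-2)$ conjugates of a transposition fail to commute with it.

In each case, adding one random graph destroys convergence along every computable subsequence.

Finally, $G(n,1/n)$ has the convergence law [L2]. W.h.p. its maximum degree tends to infinity and is $O(\log n)$. By Theorem 3, adding an independent dense random graph as a second relation destroys that law.
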